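\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\EE}{{\cal E}}
\newcommand{\GG}{{\cal G}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\cv}{c_{\rm virt}}
\begin{document}

\begin{center}
\Large\bf Pencils of Fano double covers:\\
all smooth members and the conic bundle families
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove that in dimension at least 101 every smooth variety with a
pencil of Fano double covers of index 1 is birationally superrigid,
apart from the known non-rigid families. This includes the family left
open by Pukhlikov. For general members of the non-rigid families that
carry a conic bundle we find, in dimension at least 7, all Mori fiber
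structures and the group of birational self-maps. This settles four
conjectures of Pukhlikov in those dimensions.

Bibliography: 18 titles.
\end{quote}

\section*{Introduction}

This paper deals with the fiber spaces $\pi\colon V\to\PP^1$ studied by
Pukhlikov in [1--3]. The ground field is ${\mathbb C}$.

{\bf 0.1. The varieties.} Fix $m\geq1$ and $l\geq2$ with $m+l=M+1$. Let
$X=\PP(\oplus\OO_{\PP^1}(a_i))$, where $0=a_0\leq\dots\leq a_{M+1}$.
We write $L$ and $F$ for the tautological class and the class of a
fiber, and also for their pull-backs. The variety $V$ is the double
cover of a divisor $Q\sim mL+a_QF$, branched over a divisor of class
$2lL+2a_WF$, where $a_Q,a_W\geq0$. For $m=1$ (double spaces) we take a
$\PP^M$-bundle $X$ and set $Q=X$, $a_Q=0$. The {\it type} of $V$ is
$((a_i),(a_Q,a_W))$, with the zero $a_i$ omitted. Setting
$a_X=\sum a_i$, we have
$$
-K_V=L+(2-a_X-a_Q-a_W)F.
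$$

For a movable system $\Sigma$ let $c(\Sigma)$ be the supremum of those
$t$ for which $\Sigma+tK_V$ is pseudoeffective. Let $\cv(\Sigma)$ be the
infimum of these thresholds over all smooth projective models of $V$.
As in [2,3], $V$ is {\it birationally superrigid} if $\cv=c$ for all
movable systems.

By [1--3], a {\it general} $V$ with $a_X+a_Q+a_W\geq2$ is birationally
rigid, with the possible exception of the type $((1),(1,0))$, which
was left open. The four types with $a_X+a_Q+a_W\leq1$ are not rigid,
and [3] describes their birational geometry conjecturally.

{\bf 0.2. The main results.} The first theorem removes both the
assumption of general position and the exception.

{\bf Theorem 1.} {\it Let $M\geq100$ and $a_X+a_Q+a_W\geq2$. Then every
smooth $V$ is birationally superrigid. It has exactly two non-trivial
structures of a rationally connected fiber space in the following cases:
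\begin{itemize}
\item $V$ is of type $((1,1),(0,0))$;
\item $V$ is of type $((0),(2,0))$, and $Q\to\PP^{M+1}$ contracts no
divisor.
\end{itemize}
In all other cases, including the type $((1),(1,0))$, the only such
structure is $\pi$.}

Two of the non-rigid types carry a conic bundle $\rho\colon V\to Y$.

{\it Case I: type $((0),(0,1))$.} Here $Y=G\subset\PP^{M+1}$ is a
hypersurface of degree $m$, and $V$ is given over $G\times\PP^1$ by
$$
y^2=ft_0^2+2gt_0t_1+ht_1^2,\qquad \deg f=\deg g=\deg h=2l.
$$

{\it Case II: type $((0),(0,0))$.} Here $V=F\times\PP^1$ and $Y=F$.

The group $\Bir(V/Y)$ consists of the birational self-maps that induce
the identity on $Y$.

{\bf Theorem 2.} {\it Let $M\geq6$, and let $V$ be general in Case I or
Case II.

{\rm(i)} Every structure of a rationally connected fiber space on $V$
either factors through $\rho$ or is $\pi\circ\chi$ with
$\chi\in\Bir(V/Y)$. In particular, $\rho$ is the only conic bundle
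structure.

{\rm(ii)} Every Mori fiber space birational to $V$ induces the structure
$\rho$ or one of the structures $\pi\circ\chi$. In particular, its base
is not a point.

{\rm(iii)} In Case I, $\Bir V=\Bir(V/G)$. In Case II,
$\Bir V=\Bir(V/F)\rtimes{\mathbb Z}/2{\mathbb Z}$.}

For $M\geq6$ this proves Conjectures 1.2, 1.3, 1.5 and 1.6 of [3], with
one correction. The product in Conjectures 1.3 and 1.6 must be
semidirect, because the Galois involution acts non-trivially on
$\Bir(V/F)=PGL_2({\mathbb C}(F))$.

The bound 100 is not meant to be optimal, but for $M<100$ the type
$((1),(1,0))$ is not settled here. We also do not treat the non-rigid
types $((0),(1,0))$ and $((1),(0,0))$. For the latter with $m=1$, see [7].

{\bf 0.3. Methods and earlier work.} Theorem 1 is proved in Sec. 1--2.
We combine Pukhlikov's balancing of the vertical part of the
self-intersection against multiples of fibers [2] with Zhuang's use of
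Nadel vanishing and monomial degeneration [9]. Our boundaries are not
effective, so we cannot cut through a singular point by inversion of
adjunction as in [9]. Instead we bound a Hilbert function by means of
general sections.

Theorem 2 is proved in Sec. 3--5. Sarkisov's theorem [8] does not apply:
if $D$ is the discriminant and $H$ the hyperplane class, then
$4K_Y+D=-4H$. His argument, together with an estimate of discrepancies
of the kind introduced for orders in [18], reduces the problem to
certain models of the conic bundle. We classify these models by applying
Bogomolov's inequality to rank two sheaves on a fiber of $\pi$. The use
of elementary transformations there is borrowed from the proofs of
restriction theorems (see [15]).

\section{Multiplicities and multiplier ideals}

From now on a movable system may carry a positive rational coefficient.
Its self-intersection $Z=Z(\Sigma)$ is the intersection cycle of two
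general members. When a divisor is needed, we replace $\Sigma$ by the
average of many general members. We write $a(E)$ for the discrepancy of
a divisor $E$ over a smooth variety, and $A(E)=a(E)+1$.

{\bf 1.1. Multiplicities.} Let $V$ be smooth.

{\bf Lemma 1.1.} {\it Every fiber $F_t$ has isolated singularities. For
$M\geq4$ its class group is ${\mathbb Z}H$. For $M\geq100$ its linear
sections of codimension at most 3 are integral.}

{\bf Proof.} The two equations of $V$ split its conormal bundle. Along
$\operatorname{Sing}F_t$ the form $dt$ is a nowhere zero section of this
bundle, that is, of $\OO(-m)\oplus\OO(-2l)$. So this locus is finite.
The second claim is Grothendieck's theorem on factoriality of complete
intersections. By the Lefschetz theorem for a general hyperplane section
of $F_t$, degrees of subvarieties of codimension at most 3 are divisible
by $2m$. This gives the last claim. Q.E.D.

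In particular, $\operatorname{Pic}V={\mathbb Z}L\oplus{\mathbb Z}F$.

{\bf Lemma 1.2.} {\it Let $P$ be a double cover of a complete
intersection, given by $r$ equations including $y^2=w$. Assume that
$P$ is smooth and $\dim P\geq5$. An effective cycle of codimension
$k\leq2$ and degree $z\deg P$ has multiplicity at most $z$ along every
subvariety of dimension at least $kr$. If $P$ has isolated singularities
and $\dim P\geq6$, the same holds with $kr+1$ in place of $kr$.}

{\bf Proof.} For smooth complete intersections of codimension $r$ in
projective space, and cycles of class $zH^k$, this is
[10, Proposition 2.1]. The substitution $y=u^l$ covers $P$ by such a
variety. The pulled back cycle has class $zH^k$ by the Lefschetz theorem.
Its multiplicities are at least those of the original cycle, since
locally it is a hypersurface section of the product of that cycle with
a line. In the singular case cut by a general hyperplane. Q.E.D.

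{\bf Lemma 1.3.} {\it Let $\Sigma$ be a movable system on a smooth
variety, and $E$ an exceptional divisor with centre $B$. Let $F$ be a
divisor (possibly empty), smooth at the generic point of $B$. Write
$Z=Z^h+Z^v$, where $Z^v$ collects the components lying in $F$. Assume
that for some $\mu\geq0$
$$
\mult_BZ^h\leq4,\qquad\mult_BZ\leq4(1+\mu).
$$
Then $\nu_E(\Sigma-\mu F)$ is at most $A(E)$. If $\codim B\geq3$, it is
at most $a(E)$.}

{\bf Proof.} For $\codim B=2$ this is Corti's inequality
[11, Theorem 3.1]. Let $\codim B\geq3$, and let $p_i$ be the numbers of
paths in the graph of the resolution of $E$. Let $s_0$ and $s_1$ be the
sums of the $p_i$ over the centres of codimension $\geq3$ and $2$,
respectively. Let $s_F$ be the part of $s_0$ coming from the centres on
the strict transforms of $F$. Then $a(E)\geq2s_0+s_1$ and
$\nu_E(F)\geq s_F$. If the claim fails, counting multiplicities
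[2, Proposition 1.4] gives
$$
(s_0-s_F)\mult_BZ^h+s_F\mult_BZ>
\frac{(2s_0+s_1+\mu s_F)^2}{s_0+s_1}\geq4(s_0+\mu s_F),
$$
contrary to the assumption. Q.E.D.

{\bf 1.2. Centres of small dimension.} Let $P$ be a smooth projective
variety of dimension $M+1\geq101$. Let $\varphi\colon P\to T$ be a
surjection onto $\PP^1$ or a point. Let $L\equiv_T-K_P$ be a free,
$\varphi$-big class such that the differential of the morphism given by
$|L|$ has rank at least $M-1$ everywhere. Denote by $P_i$ the
intersection of $i$ general members of $|L|$.

{\bf Proposition 1.1.} {\it Let $\Theta\equiv_TL$ be a
${\mathbb Q}$-divisor with negative part $\Theta^-$. Assume that
$(P,\frac87\Theta)$ is log canonical outside a closed set of dimension
at most 6, and that for $0\leq i\leq6$
$$
\operatorname{rk}\varphi_*\OO_{P_i}
\bigl((i+1)L+\lceil\tfrac87\Theta^-\rceil\bigr)\leq h_i:=\binom{M+5}{i+1}.
$$
Then $\nu_E(\Theta)\leq a(E)$ for every $E$ whose centre has dimension
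at most 6.}

{\bf Proof.} Fix a closed point $x$ of the centre and work over the ring
$\Lambda=\OO_{T,\varphi(x)}$. It is a field or a discrete valuation
ring. So the minimal number of generators of a finite $\Lambda$-module
is subadditive in extensions, and does not grow on passing to
submodules or quotients.

Take a rational $c$ slightly less than $8/7$. Let $J$ be the multiplier
sheaf of $c\Theta$, a fractional ideal contained in
$\OO(\lceil\frac87\Theta^-\rceil)$. The ideal $I=J\cap\OO_P$ defines a
subscheme $Y_0$ of dimension at most 6. Put $Y_i=Y_0\cap P_i$, so that
$Y_7=\emptyset$. These constructions commute with general sections.
Thus $\OO_{Y_i}=(J_i+\OO_{P_i})/J_i$, where $J_i$ is the multiplier sheaf
on $P_i$.

Let $g_i(k)$ be the number of generators of $H^0(\OO_{Y_i}(kL))$. The
class $(i+1)L-K_{P_i}-c\Theta\equiv_T(2-c)L$ is relatively nef and big.
By Nadel vanishing, $H^0(\OO_{Y_i}((i+1)L))$ is a quotient of a free
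module of rank at most $h_i$. Together with the restriction sequences
this gives
$$
g_i(i+1)\leq h_i,\qquad g_i(k)\leq g_i(k-1)+g_{i+1}(k).
$$
By induction $g_i(k)\leq\sum_{j\leq6-i}\binom{k-1-i}{j}h_{i+j}$ for
$k>i$. In particular,
\begin{equation}\label{count}
g_0(9)\leq\sum_{j=0}^6\binom8j\binom{M+5}{j+1}<\frac14\binom{M+7}{9}.
\end{equation}
Indeed, the ratio of the last summand to $\binom{M+7}9$ is
$2016/((M+6)(M+7))<0.18$, and each earlier summand is less than $1/7$ of
the next one.

Choose local coordinates $z_1,\dots,z_{M+1}$ at $x$, the first $M-1$ of
which come from sections of $L$. Let $I_0$ be a monomial initial ideal
of the ideal of the tangent cone of $Y_0$ at $x$. Consider the
$\binom{M+7}9$ monomials of degree 9 in $z_1,\dots,z_{M-1}$. Those
outside $I_0$ are linearly independent in
$\OO_x/(I+{\mathfrak m}_x^{10})$. They lie in the image of
$H^0(\OO_{Y_0}(9L))$ and are killed by the maximal ideal of $\Lambda$.
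So by (\ref{count}) more than $3/4$ of our monomials belong to $I_0$.

Put $\delta=\nu_E(I)/A(E)$. The log canonical threshold of $I_0$ is at
most that of $I$, hence at most $1/\delta$. By Howald's formula there
are non-negative weights of the variables, with sum 1, for which every
monomial of $I_0$ has weight at least $\delta$ (see [12, Ch. 9] for both
facts). The mean weight of our monomials is at most $9/(M-1)$. Therefore
$\delta\leq12/99<1/8$.

Finally, $\nu_E(I)>c\nu_E(\Theta)-A(E)$. Letting $c\to8/7$, we get
$\nu_E(\Theta)\leq\frac{63}{64}A(E)$. This is at most $a(E)$, because
$A(E)\geq M-5\geq64$. Q.E.D.

\section{Birational superrigidity of all smooth members}

In this section we prove Theorem 1. Set
$$
\varepsilon=\frac{(K_V^2\cdot L^{M-1})}{2m}
=4-a_X-\Bigl(2-\frac1m\Bigr)a_Q-2a_W.
$$
By assumption $\varepsilon\leq2$. A movable system not composed of
fibers can be normalized so that $\Sigma\equiv-K_V+pF$. Then
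\begin{equation}\label{deg}
0\leq(Z\cdot L^{M-1})=2m(2p+\varepsilon).
\end{equation}

{\bf 2.1. Systems with $p\geq0$.}

{\bf Proposition 2.1.} {\it If $p\geq0$, then $\cv(\Sigma)=c(\Sigma)=1$.}

{\bf Proof.} Let $2mz_t$ be the degree of the part of $Z$ lying in
$F_t$, and put $\lambda_t=\max(0,z_t/2-1)$. By (\ref{deg}),
$\sum\lambda_t\leq p$. So for $\Theta=\Sigma-\sum\lambda_tF_t$ the class
$K_V+\Theta$ is pseudoeffective. It suffices to show that
$\nu_E(\Theta)\leq a(E)$ for all exceptional $E$, since then $K+\Sigma$
is pseudoeffective on every model.

Let the centre $B$ have dimension at least 7. If $B\subset F_t$,
restriction to $F_t$ and Lemma 1.2 give
$$
\mult_B\Sigma\leq1,\qquad\mult_BZ^h\leq1,\qquad
\mult_BZ\leq1+z_t\leq3+2\lambda_t.
$$
If $B$ is horizontal, restriction to a general fiber bounds all three
multiplicities by 1. The first inequality gives
$\nu_E(\Theta)\leq a(E)$. Since
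$(\frac87)^2(3+2\lambda_t)\leq4(1+\frac87\lambda_t)$, the other two and
Lemma 1.3 give $\nu_E(\frac87\Theta)\leq A(E)$.

Now Proposition 1.1, applied to $V\to\PP^1$, deals with the centres of
dimension at most 6. Its rank condition holds because the fiberwise
sections are weighted forms of degree $i+1$ in at most $M+3-i$
variables. Q.E.D.

{\bf 2.2. The movable cone.} If $\varepsilon\leq0$, then always
$p\geq0$ by (\ref{deg}). Let $\varepsilon>0$, so that
$a_X+a_Q+a_W\in\{2,3\}$. Let $a'$ be the next to last of the numbers
$a_i$.

{\bf Lemma 2.1.} {\it If $\Sigma\equiv L+\lambda F$ is movable, then
$\lambda\geq-\max(a',a_Q/m)$.}

{\bf Proof.} At most three $a_i$ are positive. Cut $V$ successively by
the corresponding coordinate divisors, of classes $L-a_iF$, in
decreasing order of $a_i$. By Lemma 1.1 this gives a flag of integral
subvarieties. Restrict a general member of $\Sigma$ down the flag, at
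each step removing the multiple $\beta_i\geq0$ of the next subvariety
that it contains. The first multiple is zero by movability. On the last
subvariety we obtain an effective divisor of class
$$
(1-\textstyle\sum\beta_i)L+(\lambda+\sum\beta_ia_i)F,
\qquad\sum\beta_i\leq1.
$$
Its $L$-degree is $2a_Q(1-\sum\beta_i)+2m(\lambda+\sum\beta_ia_i)\geq0$,
which proves the claim. Q.E.D.

If $a_X+a_Q+a_W=3$, then $a'\leq1$ and $a_Q\leq m$, so
$p=\lambda+1\geq0$. If $a_X+a_Q+a_W=2$, then $p=\lambda$, and $p\geq0$
when $a'=a_Q=0$. The remaining types are
$$
((0),(1,1)),\quad((0),(2,0)),\quad((1,1),(0,0)),\quad((1),(1,0)).
$$

For the first two, suppose that $Q\to\PP^{M+1}$ contracts a divisor.
This always happens for $((0),(1,1))$. Then curves with $L\cdot C=0$ and
$F\cdot C>0$ sweep out a divisor on $V$, so again $p\geq0$. Otherwise
the type is $((0),(2,0))$, and the Galois involution of $Q\to\PP^{M+1}$
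lifts to a self-map of $V$ which is an isomorphism in codimension 1. It
fixes $L$ and exchanges $F$ with $mL-F$. So it turns a system with $p<0$
into one with a positive coefficient of $F$. Both thresholds are
preserved, and Proposition 2.1 applies.

{\bf 2.3. Varieties of type $((1,1),(0,0))$.} Let $\Psi$ be a
$2\times2$ matrix of functions on a smooth variety, and let $\phi_j$ be
further functions. For a column $t\in\PP^1$ and a row $s\in\PP^1$
consider
\begin{equation}\label{flop}
V=\{\Psi t=0,\ \phi_j=0\},\qquad V^+=\{s\Psi=0,\ \phi_j=0\}.
\end{equation}

{\bf Lemma 2.2.} {\it If $V$ is smooth of the expected dimension, then
so is $V^+$.}

{\bf Proof.} Where $\Psi\neq0$ the two varieties are isomorphic. Over a
point with $\Psi=0$, each of them fails to be smooth of the expected
dimension exactly when the $d\phi_j$ are dependent, or some
$s\,d\Psi\,t$ with $s,t\neq0$ lies in their span. Q.E.D.

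By [3, Sec. 1.2], a variety of type $((1,1),(0,0))$ has the form
(\ref{flop}), where $\det\Psi=0$ is a quadric cone of rank 4. The
variety $V^+$ is of the same type. The map $V\dashrightarrow V^+$ is an
isomorphism in codimension 1, and $F^+$ corresponds to $L-F$. By the
lemma $V^+$ is smooth. So for $p<0$ we apply Proposition 2.1 on $V^+$.

{\bf 2.4. Varieties of type $((1),(1,0))$.} Here $m\geq2$, and $V$ has
the form (\ref{flop}) over $\PP(1^{M+3},l)$, with
$$
\Psi=\begin{pmatrix}x_1&-x_0\\ f&g\end{pmatrix},\qquad\phi=y^2-w,
\qquad\deg f=\deg g=m.
$$
By Lemma 1.1, all the forms $t_0f+t_1g$ are non-zero and irreducible on
$\{x_0=x_1=0\}$. Hence $V$ and
$$
V^+=\{sx_1=ef,\ sx_0=-eg,\ y^2=w\},\qquad(e:s)\in\PP^1,
$$
are small resolutions of $V_0=\{x_0f+x_1g=0,\ y^2=w\}$. On both of them
$-K=L$.

The divisor $\Pi=\{e=0\}\subset V^+$ has class $L-F$ on $V$. It is a
double space, it embeds in $V_0$, and $\Pi|_\Pi=-(m-1)L$. Along
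$\operatorname{Sing}\Pi$ the form $d(y^2-w)$ is a non-zero multiple of
$de$. This identifies $\OO(-2l)$ with $\OO(m-1)$ there, so
$\operatorname{Sing}\Pi$ is finite. Setting $e=1$ contracts $\Pi$ to a
point $o$ of the Fano variety
$$
V^\flat=\{sx_1=f,\ sx_0=-g,\ y^2=w\}\subset\PP(1^{M+3},m-1,l),
$$
and $V^+\setminus\Pi=V^\flat\setminus o$.

By Lemma 2.1, a system with $p<0$ can be renormalized so that
$\Sigma\equiv L+b\Pi$ with $0<b\leq1/(m-1)$. Pushing down to $V^\flat$
shows that $c(\Sigma)=1$. Put $\Theta=\Sigma-b\Pi\equiv-K$. To prove
that $\cv(\Sigma)=1$, it suffices to check that
$\nu_E(\Theta)\leq a(E)$ for all $E$ exceptional over $V^+$.

We apply Proposition 1.1 to $V^+$ over a point. The sections in its rank
condition, restricted to the complement of $\Pi$, are weighted forms of
degree $i+1$ in $M+5-i$ variables. So that condition holds. It remains
to prove, for centres $B\subset V^+$ of dimension at least 7, that
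\begin{equation}\label{two}
\mult_B\Sigma\leq1,\qquad\nu_E(\tfrac87\Theta)\leq A(E).
\end{equation}

If $B\not\subset\Pi$, cut $V^\flat$ by $s=q(x)$, where $q$ is a general
form of degree $m-1$. The section is smooth, and Lemma 1.2 with $r=3$
gives $\mult_BZ\leq1$. Together with Lemma 1.3 this implies (\ref{two}).

If $B\subset\Pi$, Lemma 1.2 on $\Pi$ gives
$\mult_B\Sigma\leq1-(m-1)b$. This proves the first inequality, and also
the second one when $b\geq1/8$. Let $b<1/8$. The class
$K+\frac87\Theta$ is pulled back from $V_0$, so the second inequality
may be checked on $V$. The centre $B'$ of $E$ on $V$ has dimension at
least 7, because $\Pi$ embeds in $V_0$. On $V$ we have
$\Sigma\equiv(1+b)L-bF$. Estimating the horizontal and vertical parts
of $Z$ as in Sec. 2.1, we get
$$
\mult_{B'}Z\leq(1+b)^2+\frac{(Z\cdot L^{M-1})}{2m}
=(1+b)\Bigl(2+\frac{1+b}{m}\Bigr)<3.
$$
Lemma 1.3 with $\mu=0$ completes the proof of (\ref{two}).

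{\bf 2.5. End of the proof of Theorem 1.} We have shown that $\cv=c$ in
all cases. A system pulled back from the base of a rationally connected
fiber space has $\cv=0$, hence $c=0$. By the above it is composed of the
pencil $|F|$, or of the second pencil found in Sec. 2.2 or 2.3. Q.E.D.

{\bf Remark 2.1.} For the type $((1),(1,0))$ the variety $V^\flat$ is a
second Mori model, over a point. So here it matters that superrigidity
is defined by thresholds.

\section{Models of the conic bundle}

{\bf 3.1. Conditions of general position.} From now on $M\geq6$ and $V$
is as in Theorem 2. We use two known facts.

(F1) A general fiber $F$ is divisorially canonical: $(F,N)$ is canonical
for every effective ${\mathbb Q}$-divisor $N\equiv H$. See [4] for
$m=1$, [3] for $m=2$ and [5, Theorem 1] for $m\geq3$. In particular $F$
is birationally superrigid. Moreover
$\Bir F={\mathbb Z}/2{\mathbb Z}$, see [5,6].

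(F2) If $\Sigma\equiv-nK_V+pF$ is movable and $p\geq0$, then
$\cv(\Sigma)=n$. In Case I we have $\varepsilon=2$, and this is
[2, Theorem 2]; see also [3, Sec. 3] and [5, Sec. 5]. In Case II it
follows from (F1) by inversion of adjunction.

In Case I the generic conic has the Brauer class $(f,g^2-fh)$. It is
ramified along $D=\{g^2=fh\}\sim4lH$, and its residue is the double cover
$$
\widetilde D=\{y^2=f,\ yz=g,\ z^2=h\}\longrightarrow D.
$$
At a point $x\in G$, write the affine equations of $G$ and $D$ as
$q_1+\dots+q_m$ and $w_1+w_2+\dots$. We assume the following.

(G1) The schemes $G$, $V$, $\widetilde D$, $\{y^2=f\}$ and
$\{f=g=h=0\}$ are smooth of the expected dimensions. Thus $D$ has
quadratic singularities of rank 3 along the last of them, and is smooth
elsewhere.

(G2) For every $x$ and every hyperplane $B\subset T_xG$ the sequence
$q_2|_B,\dots,q_m|_B$ is regular.

(G3) At a smooth point of $D$ the form $w_2|_{T_xD}$ is non-zero, and for
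$m\geq2$ it is coprime to $q_2|_{T_xD}$. At a singular point of $D$ its
tangent cone differs from $\{q_2|_{T_xG}=0\}$.

These conditions hold for general $V$. For (G1) use Bertini's theorem.
For (G3) note that pairs of quadrics in $M-1$ variables with a common
factor have codimension $\min(\binom M2-1,(M-2)^2)>\dim D$. The other
parts of (G3) fail in codimension at least $\binom M2$.

Suppose that (G2) first fails at $q_i$. Then $q_i$ vanishes on a given
projective variety of dimension $M-i$. For $i\leq M-2$ this imposes at
least $\binom Mi\geq2M$ conditions, whereas the pairs $(x,B)$ have
$2M-1$ parameters. If $i=m=M-1$, the variety is a curve spanning some
$\PP^b$. Here $b\geq2$, since a general $G$ contains no planes. For
fixed $x,q_2,\dots,q_{m-1}$ every hyperplane $B$ gives finitely many
such curves, so they have at most $b+1$ parameters. Vanishing on one of
them imposes at least $mb+1$ conditions on $q_m$, and $b(m-1)>M$.

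In Case II we put $D=0$. In both cases $K_Y+\frac14D\equiv-H$.

{\bf 3.2. The key statement.} Let $C$ be a general fiber of $\rho$.

{\bf Proposition 3.1.} {\it Let $\Sigma$ be a movable system with
$\Sigma\cdot C=2$ and $\cv(\Sigma)<1$. Then for some $\chi\in\Bir(V/Y)$
we have $\chi_*\Sigma\equiv-\nu K_V+pF$ with $0\leq\nu<1$ and $p>0$.}

{\bf Proof of Theorem 2.} (i) Pull back a very ample system from the
base of the structure. It has $\cv=0$. If its degree on $C$ is zero, the
structure factors through $\rho$. Otherwise we apply Proposition 3.1,
and (F2) gives $\nu=0$.

(ii) Let $V^\sharp/S^\sharp$ be the Mori fiber space. Take a rational
multiple $\Sigma\equiv-K_{V^\sharp}+A$ of a very ample system, with $A$
the pull-back of an ample class. Then $\cv(\Sigma)=1$. On a common
resolution $K+\Sigma=A+\sum c_iE_i$, where the sum runs over all
divisors exceptional over $V^\sharp$, and $c_i>0$. Hence
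$\Sigma\cdot C\geq2$.

If equality holds, $C$ misses all $E_i$ and is contracted by the map to
$S^\sharp$. General divisors coming from $Y$ are then trivial on a curve
in a fiber of $V^\sharp/S^\sharp$. They are therefore vertical, and the
structure is $\rho$.

If $\Sigma\cdot C>2$, then by Proposition 3.1 and (F2) we may assume that
$\Sigma\equiv-K_V+pF$ on $V$. Suppose that the strict transform of $|F|$
is horizontal over $S^\sharp$, hence relatively ample. For
$0<\delta'\ll\delta\ll1$ the pair
$(V^\sharp,(1-\delta')(\Sigma+\delta|F|))$ is terminal, with ample log
canonical class. That class is then pseudoeffective on every model,
which is false on $V$. So $\pi$ factors through $S^\sharp$, and (i)
finishes the argument.

(iii) By (i) every self-map preserves $\rho$. In Case II the claim now
follows from (F1). In Case I let $\gamma$ be the induced self-map of
$G$. After composing with an element of $\Bir(V/G)$, our map also
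preserves $\pi$. It is then biregular on general fibers by (F1), so
$\gamma$ is a projective automorphism. It preserves the Brauer class,
hence $D$ and $\operatorname{Sing}D$. The latter is a general complete
intersection of type $(m,2l,2l,2l)$, which has no non-trivial projective
automorphisms. So $\gamma$ is the identity. Q.E.D.

The rest of the paper proves Proposition 3.1.

{\bf 3.3. Sarkisov's reduction.} Let $Y'$ be a smooth projective model of
$Y$. A {\it standard model} over $Y'$ is a conic bundle with smooth total
space and the same generic fiber as $\rho$, defined off a subset of
codimension 2 in $Y'$, such that preimages of prime divisors are prime.
Its discriminant $D'$ is the ramification divisor of the Brauer class.

{\bf Proposition 3.2.} {\it Let $N\equiv H$ be an effective
${\mathbb Q}$-divisor on $Y$, and $E$ an exceptional divisor over $Y$.
Then $a(E)-\nu_E(N+\frac14D)\geq-\frac14$. If the Brauer class is
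unramified at $E$, this number is non-negative.}

In Case II this is (F1). Case I is proved in Sec. 3.4--3.5.

{\bf Corollary 3.1.} {\it Under the assumptions of Proposition 3.1 there
is a standard model $V'$ over $Y$ on which
$K_{V'}+\Sigma\equiv(\nu-1)H$ with $0\leq\nu<1$.}

{\bf Proof.} By [13] there is a Mori fiber space $W$, birational to $V$,
on whose fibers $K_W+\Sigma$ is negative. A general complete
intersection curve $\Gamma$ in a general fiber avoids any given subset
of codimension 2. Choose a birational morphism $Y'\to Y$ such that no
divisor of $W$ is mapped to a subset of codimension $\geq2$ in $Y'$.
For this one extracts the finitely many valuations induced by such
divisors.

Standard models exist over every discrete valuation ring of $Y'$, and
they can be changed independently at finitely many of them. Suppose that
$\Sigma$ has multiplicity $\mu>1$ at a closed point of the special
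fiber. As $\Sigma\cdot C=2$, this is a rational point of a smooth conic.
The elementary transformation at it lowers the local self-intersection
number of $\Sigma$ by $4(\mu-1)$. So the process stops. After removing a
subset of codimension 2 from $Y'$, we get a standard model
$\rho'\colon V'\to Y'$ with $(V',\Sigma)$ canonical.

Write $K_{V'}+\Sigma=\rho'^*A$. The map $W\dashrightarrow V'$ is regular
along $\Gamma$. By canonicity $A\cdot\Gamma\leq(K_W+\Sigma)\cdot\Gamma<0$,
so $A$ is not pseudoeffective. The formula
$\rho'_*K_{V'}^2=-4K_{Y'}-D'$ (see [8]) gives
$$
A\equiv K_{Y'}+\tfrac14D'+N',\qquad N'=\tfrac14\rho'_*Z\geq0.
$$
The image of $N'$ on $Y$ has class $\nu H$ with $\nu\geq0$. Suppose that
$\nu\geq1$, and let $N$ be this image divided by $\nu$. The divisor
$D'$ contains every exceptional divisor at which the Brauer class
ramifies. So Proposition 3.2 makes $A$ pseudoeffective, a contradiction.
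It remains to restrict $V'$ to the locus where $Y'\to Y$ is an
isomorphism. Q.E.D.

{\bf 3.4. Centres of codimension two.} We prove Proposition 3.2 in
Case I. By linearity we may assume that $N=\Gamma/a$ with
$\Gamma\sim aH$ prime. Recall that a boundary of multiplicity at most 1
is canonical. Let the centre $B$ of $E$ have codimension 2.

If $B\not\subset D$, then $\mult_BN\leq1$ by [10, Proposition 2.1]. The
case $\Gamma=D$ is trivial. So let $B\subset D\neq\Gamma$. By the
Lefschetz theorem $\operatorname{Pic}\widetilde D={\mathbb Z}H$. Hence
the coefficients of the pull-back of $N$ to $\widetilde D$ add up to at
most 1. Thus $(N\cdot D)_B\leq1$. If the cover splits over $B$, then
$(N\cdot D)_B\leq1/2$, and we are done.

Otherwise we have, in a regular local ring of dimension 2, a boundary
$N+\theta D_0$ with the following properties: $D_0$ is regular,
$0\leq\theta\leq1/4$, $N\cdot D_0\leq1$, and the Brauer class ramifies
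only along $D_0$, with a residue that stays non-trivial at the closed
point. Blow up that point. The exceptional curve is ramified, and its
coefficient in the log pull-back is at most $1/4$, as required. If the
coefficient is negative, replace it by zero.

At the point on the strict transform of $D_0$, and at all non-rational
points of the exceptional curve, the strict transform of $N$ has
multiplicity at most $1/2$. The new boundary is canonical there. At any
other point the listed properties hold again, with the exceptional curve
as $D_0$. Induction on the number of blow ups completes this case.

{\bf 3.5. Centres of higher codimension.} Assume that $(G,N+\frac14D)$
has a non-canonical centre of codimension at least 3, with general point
$x$. By inversion of adjunction, the pair restricted to a general
surface germ $S\ni x$ is not log canonical. If the centre is $x$ itself,
the same holds for a general three-dimensional germ.

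{\it Hyperplane sections.} Let $a=1$. If $\Gamma$ is smooth at $x$, then
$\mult_xD|_\Gamma\leq2$ by (G1) and (G3). So the pair on $S$ is log
canonical. Otherwise $\Gamma$ is the tangent section $T$. Its
singularities are isolated, so the centre is $x$. By (G2) the form
$q_2|_{T_xG}$ has rank at least 3. By (G3), on the three-dimensional germ
the tangent cone of the boundary is a smooth conic plus $1/4$ of a
different curve of degree at most 2. This is a log canonical boundary of
degree less than 3 on $\PP^2$. Blowing up $x$ and applying inversion of
adjunction, we see that the germ is log canonical. So $a\geq2$.

{\it Multiplicity estimates.} For the moment let $m\geq2$. Let $R$ be
either $G$ or a hyperplane section smooth at $x$. An effective cycle of
codimension 2 on $R$ satisfies
\begin{equation}\label{hyper}
\mult_x\leq\frac3m\deg.
\end{equation}
For $m\leq3$ this is clear. Otherwise use the hypertangent systems
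$\Lambda_i=|\sum_{j\leq i}s_{i-j}(q_1+\dots+q_j)|$ of [1,5], where $s_k$
runs through the forms of degree $k$. They have degree $i$ and
multiplicity at least $i+1$ at $x$. By (G2) their base loci have
codimension $i$ near $x$. Intersecting with general members of
$\Lambda_3,\dots,\Lambda_{m-1}$ multiplies $\mult_x/\deg$ by at least
$m/3$, which proves (\ref{hyper}).

Applied to $N\cdot T$, (\ref{hyper}) gives $\mult_xN\leq3/2$. Now fix a
hyperplane $B\subset T_xG$. The hyperplane sections tangent to $B$ form
a pencil containing $T$. Its base locus $\Xi$ is integral by the
Lefschetz theorem, and $\mult_x\Xi=2$. Put $\alpha=\mult_\Xi N$. For a
general member $R$ of the pencil write $N\cdot R=\alpha\Xi+N_1$, where
$N_1$ does not contain $\Xi$. Apply (\ref{hyper}) to $N_1\cdot\Xi$ on
$R$, and to $N\cdot T-\alpha\Xi$ on $G$. We get
\begin{equation}\label{est}
\mult_xN_1\leq\frac32(1-\alpha),\quad
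\mult_x(N\cdot R)\leq\frac{3+\alpha}2,\quad
\mult_xN\leq\frac{3-\alpha}2.
\end{equation}

{\it A weighted blow up.} By Varchenko's theorem [14, Theorem 6.40]
there are analytic coordinates $u,r$ on $S$ and a number $\beta\geq1$
such that the order $v_\beta$ with weights $(1,\beta)$ satisfies
\begin{equation}\label{var}
v_\beta(N)+\tfrac14v_\beta(D)>1+\beta.
\end{equation}
The curve $D|_S$ has at worst a node, so $v_\beta(D)\leq1+\beta$ and
$v_\beta(N)>\frac34(1+\beta)$. For $\beta\leq2$ the number $v_\beta(N)$
is at most the intersection number of $N$ with any smooth curve tangent
to $\{r=0\}$. For $m=1$ a hyperplane gives $v_2(N)\leq1$. Then
$v_\beta(N)\leq\max(1,\beta/2)$, a contradiction.

Let $m\geq2$. Since $\mult_x(N+\frac14D)\leq2$, we have $\beta>1$. By
inversion of adjunction on the blow up of $x$, the direction $\{r=0\}$
lies on a component of the tangent cone of $N+\frac14D$ with coefficient
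greater than 1. There is only one such component, and it is a hyperplane
$B$. In particular it does not depend on $S$. For $1\leq\gamma\leq2$ the
last two inequalities of (\ref{est}) give
$v_\gamma(N)+v_\gamma(N)/\gamma\leq3$. Hence
$$
v_\gamma(N)\leq\frac{3\gamma}{1+\gamma}\leq\frac34(1+\gamma).
$$
So $\beta>2$, $v_2(N)\leq2$ and $v_\beta(N)\leq\beta$.

Now (\ref{var}) gives $v_\beta(D)>4$. So $B$ lies in the tangent cone of
$D$, and by (G1) $D$ is smooth at $x$ with $T_xD=B$. Moreover, $D|_S$ is
given by $r=O(u^5)$, and $v_\beta(D)\leq\beta$. Thus
$v_\beta(N)>1+\frac34\beta$. The function $\gamma\mapsto v_\gamma(N)$ is
concave, so its right derivative $\mu$ at $\gamma=2$ exceeds $3/4$. This
means that the $v_2$-initial form of $N|_S$ contains that of $D|_S$ with
multiplicity $\mu$.

On $G$ give the weight 2 to $w_1$, and the weight 1 to complementary
coordinates. The initial forms of $D$ and $R$ are $w_1+w_2|_B$ and
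$w_1+cq_2|_B$, with $c$ general. Since $S$ is general, the initial form
of $N$ contains that of $D$ with multiplicity $\mu$. So the tangent cone
of $N\cdot R$ contains $\mu$ times the quadric $(w_2-cq_2)|_B=0$. By (G3)
this quadric has no common component with the tangent cone $q_2|_B=0$ of
$\Xi$. Hence $\mult_xN_1\geq2\mu>3/2$, contrary to (\ref{est}). Q.E.D.
for Proposition 3.2.

\section{Rank two sheaves on a double hypersurface}

{\bf 4.1. The descent statement.} Let $\sigma\colon F\to G$ be a smooth
double hypersurface with Galois involution $\tau$. On both varieties
$H^4(\cdot,{\mathbb Z})={\mathbb Z}H^2$. So the Chern classes $c_1,c_2$
of a reflexive sheaf $\EE$ of rank 2 are integers. Put
$$
\Delta=4c_2-c_1^2\equiv0\mbox{ or }3\pmod4,\qquad
s(\EE)=\min\{c_1-2j\mid\OO(j)\subset\EE\}.
$$
We use two standard facts.

(B1) A torsion free sheaf, semistable with respect to a nef and big
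class $H$, has non-negative discriminant against $H^{M-2}$ (Bogomolov's
inequality, see [15]).

(B2) On $G$, a semistable reflexive sheaf with zero discriminant is a sum
of copies of one line bundle. Indeed, it is an iterated extension of
projectively flat bundles of equal slope [16, Theorem IV.4.1], and $G$
is simply connected with $H^1(\OO_G)=0$.

We consider $\PP(\EE)$ only over the locally free locus, whose complement
has codimension at least 3. Let $\eta=-K_{\PP(\EE)/F}$. Intersection
numbers are taken over a general surface section $S\subset F$ and
divided by $\deg F$. Thus
\begin{equation}\label{int}
\eta^3=-2\Delta,\qquad\eta^2H=0,\qquad\eta H^2=2.
\end{equation}

{\bf Proposition 4.1.} {\it Let $s(\EE)\geq2$. Assume that $\PP(\EE)$
carries an effective ${\mathbb Q}$-cycle $Z$ of codimension 2 with
$H\cdot Z\leq4$ and $\eta\cdot Z<2-2\Delta$. Then $\EE=\sigma^*\GG$ for a
stable reflexive sheaf $\GG$ on $G$.}

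{\bf 4.2. Bounding the discriminant.} Let $\Gamma\sim aH$ be a prime
divisor on $F$. Take an embedded resolution $\Gamma^+\subset F^+$ which,
off a subset of codimension 3 in $F$, blows up only the successive
singular loci of $\Gamma$.

{\bf Lemma 4.1.} $(\Gamma^+)^2\geq2a-a^2$.

{\bf Proof.} On a suitable resolution of $\Gamma$, the image of the map
$T_F\to\OO(\Gamma)$ is a line bundle ${\cal N}$. Its kernel is a
subbundle ${\cal T}$. Let ${\mathbb A}$ be the smooth locus of the
ambient weighted projective space of $F$. We have an exact sequence
$$
0\to{\cal N}\to T_{\mathbb A}/{\cal T}\to\OO(m)\oplus\OO(2l)\to0.
$$
By the Euler sequence $T_{\mathbb A}(-1)$ is globally generated. Hence
$$
c_3\bigl((T_{\mathbb A}/{\cal T})(-1)\bigr)=(m-1)(2l-1)H^2({\cal N}-H)
$$
has non-negative degree. For $m=1$ omit $\OO(m)$ and use $c_2$. In both
cases $\deg{\cal N}\geq a$.

On the normalization of the curve $\Gamma\cap S$, the bundle ${\cal N}$
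is $\OO(\Gamma)$ twisted by the Jacobian ideal of that curve, because
$S$ is general. The Jacobian ideal lies in the conductor. So the
multiplicities $m_i\geq2$ of the singular points of the curve, including
the infinitely near ones, satisfy
$\sum m_i(m_i-1)\leq(a^2-a)\deg F$. Hence
$\sum m_i^2\leq2(a^2-a)\deg F$, which is the claim. Q.E.D.

{\bf Lemma 4.2.} {\it Under the assumptions of Proposition 4.1,
$\Delta\leq4$.}

{\bf Proof.} If $\eta\cdot Z\geq0$, then $\Delta<1$. Otherwise some
component $B$ of $Z$ has $H\cdot B=a>0$ and $\eta\cdot B=-ea<0$, with
\begin{equation}\label{lower}
\Delta<1+2e.
\end{equation}
On a geometrically ruled surface, a curve on which $\eta$ is negative is
a section. So $B$ is a rational section over a prime divisor
$\Gamma\sim aH$. After further blow ups over a subset of codimension 3,
$\EE$ becomes a bundle on $F^+$, and $B$ gives a quotient line bundle
${\cal Q}$ on $\Gamma^+$.

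Put $k=\lceil a/2\rceil$ and $x=a/k\leq2$. Take a smooth Galois cover
$\psi\colon F'\to F^+$ with $\psi^*\Gamma^+=k\Gamma'$ and $\Gamma'$
smooth (Kawamata's construction [17, Theorem 1-1-1]). Let
$\EE'=\ker(\psi^*\EE\to\psi^*{\cal Q}|_{\Gamma'})$. Its $H$-slope is
$(c_1-x)/2$. A maximal destabilizing subsheaf of $\EE'$ would be Galois
invariant. It would therefore lie in the pull-back of a rank one subsheaf
of $\EE$, and have slope at most $(c_1-2)/2$. So $\EE'$ is semistable.
By (B1) and Lemma 4.1,
$$
0\leq\Delta(\EE')=\Delta+\frac2k\,\eta\cdot B-\frac{(\Gamma^+)^2}{k^2}
\leq\Delta-2xe+\Bigl(1-\frac2a\Bigr)x^2.
$$
For $a=1$ this contradicts (\ref{lower}). For even $a$ we have $x=2$, and
(\ref{lower}) gives $\Delta<6-8/a$. For odd $a\geq3$ we have
$x=2a/(a+1)$, and it gives $\Delta<6a/(a+1)$. Since $\Delta\neq5$, the
lemma follows. Q.E.D.

{\bf 4.3. Proof of Proposition 4.1.} Let ${\cal P}=\sigma_*\EE$. Up to
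degree 2 we have
$\operatorname{ch}{\cal P}=\operatorname{ch}\EE\cdot(1+e^{-lH})$. Twist
formally so that $c_1(\EE)=0$. Let the Harder--Narasimhan factors of
${\cal P}$ have ranks $r_i$, slopes $\mu_1>\mu_2>\dots$ and
$\operatorname{ch}_2=r_i\mu_i^2/2-\delta_i$. By (B1), $\delta_i\geq0$.
Comparing Chern characters, we get $\sum r_i\mu_i=-2l$ and
\begin{equation}\label{hn}
\sum r_i(-\mu_i)(l+\mu_i)+2\sum\delta_i=\Delta\leq4.
\end{equation}
Since $\sigma_*(\EE^\vee)={\cal P}^\vee(-l)$ and $\EE^\vee$ is a twist
of $\EE$, the slopes are symmetric under $\mu\mapsto-l-\mu$.

Let $\GG$ be the first factor. It comes with a non-zero map
$\sigma^*\GG\to\EE$. If the image has rank one, then $\mu_1\leq-1$
because $s(\EE)\geq2$. If the image has rank two and $r_1>2$, then by
symmetry $r_1=4$ and $\mu_1=-l/2\leq-1$. If the image has rank two and
$r_1=2$, then either $\mu_1\leq-1/2$, or $\mu_1=0$ and
$\sigma^*\GG\cong\EE$, as claimed.

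It remains to exclude the case where all $\mu_i$ lie in
$[\frac12-l,-\frac12]$. Then (\ref{hn}) gives $2l-1\leq4$, so $l=2$.
There are two possibilities.

If $\mu_1=-1/2$ and $r_1=2$, then (\ref{hn}) gives
$\Delta(\GG)=4\delta_1\leq2$, hence $\Delta(\GG)=0$. By (B2) $\GG$
splits. So $\EE$ has a rank one subsheaf of slope $-1/2$, contrary to
$s(\EE)\geq2$.

If ${\cal P}$ is semistable, then $\Delta=4$ and $\delta_1=0$. By (B2),
${\cal P}=\OO_G^{\oplus4}$ after an integral twist. Then $\EE$ is
Cohen--Macaulay, hence locally free, and $c_1=c_2=2$. The exact sequence
$0\to\tau^*\EE(-2)\to\sigma^*{\cal P}\to\EE\to0$ gives
$$
1=(1-2H+2H^2)(1+2H+2H^2)=1+4H^4,
$$
which is false. Q.E.D.

\section{Proof of Proposition 3.1}

Take $V'$ and $\nu<1$ from Corollary 3.1. It suffices to show that $V'$
is isomorphic to $V$ over the complement of a subset of codimension 2 in
$Y$. Such an isomorphism defines $\chi\in\Bir(V/Y)$ with
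$$
\chi_*\Sigma\equiv-\nu K_V+(1-\nu)(-K_V-H),
$$
and $-K_V-H$ equals $F$ in Case I and $2F$ in Case II.

{\bf 5.1. The direct product.} In Case II we have $V'=\PP(\EE)$ for a
reflexive sheaf $\EE$ on $F$, and $\Sigma\equiv\eta+\nu H$. Put
$s=s(\EE)$.

Suppose that $s\geq2$. By (\ref{int}), the self-intersection of $\Sigma$
has $H\cdot Z=4\nu$ and $\eta\cdot Z=2\nu^2-2\Delta$. So
$\EE=\sigma^*\GG$ by Proposition 4.1, and $\Delta>0$ by (B2). Pushing
$\Sigma$ forward, we get a movable system of class $\eta+\nu H$ on
$\PP(\GG)$. It has no base points over a general point $x\in G$.

The lines on $G$ through $x$ are free and form a projective family of
dimension $l-1\geq1$. Those meeting the singular set of $\GG$ have
codimension at least 2 in it. Take a complete curve of lines avoiding
that set. If $\GG$ splits on one of them as $\OO(i)\oplus\OO(j)$, the
minimal section is not in the base locus, so $|i-j|\leq\nu<1$. Thus on
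the ruled surface formed by these lines, a twist of $\GG$ is pulled back
from the base. It is trivial on the section contracted to $x$, hence
trivial. So $\Delta=0$, a contradiction.

Therefore $s\leq1$. After a twist there is an exact sequence
$0\to\OO\to\EE\to I_B(s)\to0$ with $\codim B\geq2$. Restrict a general
member of the system, of class $n(\eta+\nu H)$, to the corresponding
rational section. We get a non-zero section of $I_B^{2n}(n(s+\nu))$.
Hence $s\geq0$. Since $s+\nu<2$, (F1) shows that $B$ has no component of
codimension 2. So the extension splits, because $H^1(\OO_F(-s))$ vanishes
also after removing a subset of codimension 3. By minimality $s=0$. Thus
$\EE$ is trivial, as required.

{\bf 5.2. The Clifford algebra.} Consider Case I, and let $F=\{y^2=f\}$.
Define the sheaf of algebras
$$
{\cal A}=\OO_G\oplus\OO_G(-l)y\oplus\OO_G(-l)z\oplus\OO_G(-2l)yz
$$
by the relations $y^2=f$, $z^2=h$, $yz+zy=2g$. It is an Azumaya algebra
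outside $D$ and represents our Brauer class. Since $\widetilde D$ is
irreducible, its generic fiber is a division algebra.

We attach an ${\cal A}$-module to the standard model $V'$, working off
subsets of codimension 2. The conic bundle $V'_F=V'\times_GF$ has a
rational section. Over the prime divisor $\sigma^{-1}(D)$ it has two
components, which are exchanged by $\tau$. Contracting one of them gives
$\PP(\EE)$ for a reflexive sheaf $\EE$ on $F$. Contracting the other
gives $\PP(\tau^*\EE)$. The elementary transformation between them is a
$\tau$-semilinear map $w\colon\EE(-2l)\to\EE$, whose determinant has the
divisor $\sigma^{-1}(D)$. Thus $wy=-yw$.

Since $\tau$ acts on $V'_F$ as an involution, $w^2$ is scalar. After
rescaling, $w^2=g^2-fh$. Over the ramification divisor $\{y=0\}$ the
involution acts trivially on fibers. So $w$ is scalar there, and equal to
$\pm g$. Changing its sign if necessary, we may assume that
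$z=y^{-1}(w+g)$ is regular. Then $yz+zy=2g$ and
$z^2=y^{-2}(g-w)(g+w)=h$. So $\sigma_*\EE$ is an ${\cal A}$-module.

This module, up to a twist, determines $V'$. Indeed, $V'_F$ is the blow
up of $\PP(\EE)$ along the section $B=\PP(\EE/w\EE)$ over
$\sigma^{-1}(D)$, and $V'$ is its quotient by the involution induced by
$w$.

{\bf Lemma 5.1.} {\it If $\Gamma\sim aH$ is a prime divisor on $G$ with
$a<2l$, then ${\cal A}\otimes{\mathbb C}(\Gamma)$ is a division algebra.}

{\bf Proof.} The homogeneous coordinate ring of $\widetilde D$ is
factorial by Grothendieck's theorem. Suppose that the equation of
$\Gamma$ is a product of two factors of positive degree in this ring.
One factor has degree less than $l$, so it does not involve $y,z$. Then
both factors are invariant under $(y,z)\mapsto(-y,-z)$, and the
factorization holds on $D$. Since $a<4l$, it holds on $G$, which is
impossible.

So $\Gamma\cap D$ is integral, and so is its preimage in $\widetilde D$.
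Therefore the Brauer class restricted to $\Gamma$ has a non-trivial
residue along $\Gamma\cap D$. Q.E.D.

{\bf Lemma 5.2.} {\it If $s(\EE)<l$, then $V'\cong V$ off a subset of
codimension 2 in $G$.}

{\bf Proof.} Twist $\EE$ so that $c_1=s=s(\EE)$. Then $\EE$ has a section
$\xi$ with no divisorial zeros. It generates an embedding
${\cal A}\to\sigma_*\EE$. As an $\OO_F$-module ${\cal A}$ is
$\OO_F\oplus\OO_F(-l)$, so the cokernel has class $2(s+l)H$ on $G$. Here
$2(s+l)<4l$.

Suppose that a prime divisor $\Gamma\sim aH$ lies in the support of the
cokernel. Then $\Gamma\neq D$, so ${\cal A}$ is Azumaya at $\Gamma$, and
the cokernel has even length there. Hence $a<2l$. By Lemma 5.1 the module
$\sigma_*\EE\otimes{\mathbb C}(\Gamma)$ is simple. As $\xi$ does not
generate it, $\xi$ vanishes along $\Gamma$, a contradiction. So
$\sigma_*\EE\cong{\cal A}$.

This applies in particular to $V$ itself. Indeed, the inclusion
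$F\subset V$ gives a section of $V_F$ on which $-K_{V_F/F}=-lH$.
Contracting the component that misses this section, we get a sheaf with
$s\leq-l$. So $V$ and $V'$ come from the same module. Q.E.D.

{\bf 5.3. End of the proof.} It remains to exclude the case
$s(\EE)\geq l\geq2$. Since $K_G=-(l+1)H$, we have
$\Sigma\equiv-K_{V'/G}+(l+\nu)H$. Pull $\Sigma$ back to $V'_F$ and push
it down to $\PP(\EE)$. We get a movable system of class $\eta+(l+\nu)H$
with multiplicity 1 along $B$. So its self-intersection is $B+Z$ with
$Z$ effective. Clearly $H\cdot B=4l$.

We claim that $\eta\cdot B=4l^2$. The sheaf $\lambda=\EE/w\EE$ is a
module over ${\cal A}/w{\cal A}=\OO_{\widetilde D}$. Its restriction to
the general surface $S$ is Cohen--Macaulay of rank one on the smooth
curve cut out on $\widetilde D$, so it is a line bundle there. Its Euler
characteristic is $\chi(\EE|_S)-\chi(\EE(-2l)|_S)$. By Riemann--Roch,
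$\deg\lambda-2lc_1(\EE)$ does not depend on the ${\cal A}$-module.
Therefore neither does $\eta\cdot B=2\deg\lambda-4lc_1(\EE)$. For the
module ${\cal A}$ we have $\lambda=\OO$ and $c_1=-l$, which proves the
claim.

By (\ref{int}), $H\cdot Z=4\nu$ and
$$
\eta\cdot Z=-2\Delta+2(l+\nu)^2-4l^2<2-2\Delta,
$$
because $\nu<1$ and $l\geq2$. Proposition 4.1 gives
$\sigma_*\EE=\GG\oplus\GG(-l)y$ with $\GG$ stable. The component of
$z|_\GG$ in the second summand is an endomorphism of $\GG$, hence a
constant $c$. So $z-cy$ preserves $\GG$, and
$$
(z-cy)^2=c^2f-2cg+h.
$$
Thus $\GG$ is the direct image of a reflexive sheaf of rank one on the
fiber of $\pi$ over $(-c:1)$. By Lemma 1.1 that sheaf is some $\OO(j)$.
Hence $\GG=\OO(j)\oplus\OO(j-l)$, contrary to its stability.

Q.E.D. for Proposition 3.1 and Theorem 2.

\section*{References}
{\small\parindent=0pt

1. Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
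double covers. I, Sbornik: Mathematics {\bf 195} (2004), 1039--1071.

2. Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers. II, Sbornik: Mathematics {\bf 195} (2004), 1665--1702.

3. Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers. III, arXiv:math/0510168.

4. Pukhlikov A.V., Birational geometry of Fano direct products,
arXiv:math/0405011.

5. Pukhlikov A.V., Birational geometry of Fano double covers,
arXiv:0712.0078.

6. Pukhlikov A.V., Birationally rigid Fano double hypersurfaces,
Sbornik: Mathematics {\bf 191} (2000), no. 6.

7. Pukhlikov A.V., Birational geometry of Fano double spaces of index
two, arXiv:0812.3863.

8. Sarkisov V.G., On conic bundle structures, Math. USSR Izv. {\bf 20},
no. 2.

9. Zhuang Z., Birational superrigidity and K-stability of Fano complete
intersections of index one (with an appendix written jointly with
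C. Stibitz), arXiv:1802.08389.

10. Suzuki F., Birational rigidity of complete intersections,
arXiv:1507.00285.

11. Corti A., Singularities of linear systems and 3-fold birational
geometry, in: Explicit Birational Geometry of 3-folds, Cambridge Univ.
Press, 2000, 259--312.

12. Lazarsfeld R., Positivity in Algebraic Geometry II, Springer, 2004.

13. Birkar C., Cascini P., Hacon C., McKernan J., Existence of minimal
models for varieties of log general type, J. Amer. Math. Soc. {\bf 23}
(2010), 405--468.

14. Koll\'ar J., Smith K., Corti A., Rational and Nearly Rational
Varieties, Cambridge Univ. Press, 2004.

15. Langer A., Semistable sheaves in positive characteristic, Ann. of
Math. {\bf 159} (2004), 251--276.

16. Nakayama N., Zariski-decomposition and Abundance, MSJ Memoirs
{\bf 14}, 2004.

17. Kawamata Y., Matsuda K., Matsuki K., Introduction to the minimal
model problem, Adv. Stud. Pure Math. {\bf 10} (1987), 283--360.

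18. Chan D., Ingalls C., The minimal model program for orders over
surfaces, Invent. Math. {\bf 161} (2005), 427--452.
}

\end{document}
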